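\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CM}{\mathcal C}
\newcommand{\pal}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spectral curves of quantum KdV]{Spectral curves of the quantum KdV hierarchy, Calogero--Moser spaces, and $p$-quotients of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hamiltonians of the quantum KdV hierarchy act on the degree $n$ part of the Fock space and depend on one parameter, the dispersion. Dubrovin proposed to study their spectral curves, and Ruzza and Yang conjectured that these curves are irreducible and have an explicit genus. We prove the irreducibility for all sufficiently large $n$. We also show that the curves of different Hamiltonians are then birational, and that the conjectured genus is an upper bound. The proof is arithmetic. Every prime $p>\sqrt n$ contributes an element of the monodromy group, which rotates the $p$-quotients of partitions.
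\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum KdV hierarchy and its spectral curves}

The Korteweg--de Vries equation
$$
u_t=u\,u_x+\frac{\epsilon^2}{12}u_{xxx}
$$
is Hamiltonian with respect to the Poisson operator $\pal_x$. At $\epsilon=0$ it becomes the Hopf equation. Commuting quantum Hamiltonians for the Hopf hierarchy were found by Y.~Eliashberg \cite{E} in Symplectic Field Theory, and B.~Dubrovin \cite{D} showed that Schur polynomials diagonalize them. A.~Buryak and P.~Rossi \cite{BR} extended the Hamiltonians to arbitrary $\epsilon$.

Let $V_n$ be the space of polynomials of degree $n$ in $q_1,q_2,\dots$, where $\deg q_k=k$. Its dimension $N$ is the number of partitions of $n$. Set the zero mode of $u$ to $0$, and put $\hbar=1$ and $\sigma=-\epsilon^2/2$.\footnote{The parameter called $\sigma$ in \cite{RY} is twice ours.} The quantum KdV Hamiltonians become commuting operators $K_1(\sigma),K_2(\sigma),\dots$ on $V_n$. Up to an additive scalar proportional to $\sigma$, the first one is
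\begin{equation}\label{H}
H(\sigma)=\frac12\sum_{k,l}\left((k+l)\,q_kq_l\frac{\pal}{\pal q_{k+l}}+kl\,q_{k+l}\frac{\pal^2}{\pal q_k\pal q_l}\right)+\sigma\sum_k\frac{k^3-k}6\,q_k\frac{\pal}{\pal q_k}.
\end{equation}
The first sum is the cut-and-join operator. Two properties of the higher Hamiltonians will be used.
\begin{itemize}
\item[(K1)] $K_m$ has degree $m$ in $\sigma$. Up to an additive scalar, its leading coefficient is a nonzero multiple of $\sum k^{2m+1}q_k\,\pal/\pal q_k$ \cite[\S1.2]{IR1}.
\item[(K2)] $K_m$ is a normally ordered expression of degree $m+2$ in the Fourier modes of $u$. Its part of top degree is the zero mode of $u^{m+2}/(m+2)!$ \cite[\S2]{RY}.
\end{itemize}

As reported by G.~Ruzza and D.~Yang \cite{RY}, Dubrovin suggested approaching the spectrum through the \emph{spectral curves}
$$
\Sigma_{n,m}:\quad \det\big(\rho-K_m(\sigma)\big)\big|_{V_n}=0,\qquad m\ge1,
$$
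and computed the genus of $\Sigma_{n,1}$ for $n\le7$. Ruzza and Yang continued the computation up to $n=10$. They conjectured that all the curves $\Sigma_{n,m}$ are irreducible, of geometric genus
\begin{equation}\label{genus}
g_n=(n-1)N+1-\sum_{|\lambda|=n}l(\lambda),
\end{equation}
where $l(\lambda)$ is the number of parts of $\lambda$. I know of no earlier proof of irreducibility beyond these computations.\footnote{The expansion of the eigenvalues at $\sigma=0$ is studied in \cite{RY,IR1,IR2}. For the anharmonic oscillator, the irreducibility of the spectrum in each parity sector was discovered by Bender and Wu \cite{BW} and proved by Eremenko and Gabrielov \cite{EG}.}

\subsection{Irreducibility of the spectral curves}

\begin{thm}\label{main}
There is an $n_0$ such that the following holds for all $n\ge n_0$.
\begin{enumerate}
\item For every $m\ge1$ the polynomial $\det(\rho-K_m(\sigma))|_{V_n}$ is irreducible in $\C[\sigma,\rho]$.
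\item The curves $\Sigma_{n,m}$, $m\ge1$, are birational to one another over the $\sigma$-line.
\item Their common geometric genus is at most $g_n$.
\end{enumerate}
\end{thm}

Thus, for large $n$, analytic continuation in the dispersion carries any stationary state of degree $n$ into any other. Moreover, each single Hamiltonian has simple spectrum for all but finitely many $\sigma$.

\begin{rem}
The theorem does not settle the whole conjecture. Equality in (3) remains open. So does irreducibility for $10<n<n_0$, and I have not computed $n_0$.
\end{rem}

\subsection{Monodromy and $p$-quotients}

The family \eqref{H} has no second parameter in which to degenerate. Its role will be played by a prime number. For example, the characteristic polynomial of $H$ on $V_3$ is
$$
\rho^3-5\sigma\rho^2+4\sigma^2\rho-9\rho+12\sigma .
$$
Substitute $\rho=3r$ and $\sigma=9s$, divide by $27$, and reduce modulo $3$. The result is the Artin--Schreier curve $r^3-r+s=0$, which is irreducible.

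To describe the general case, recall the abacus \cite[\S2.7]{JK}. A partition $\lambda$ is recorded by the set $M_\lambda=\{\lambda_i-i+1:\ i\ge1\}$. Its elements are the \emph{beads}, and the other integers are the \emph{holes}. Adding a box of content $c$ moves a bead from $c$ to $c+1$. A hook of length $h$ is a bead $y$ together with a hole $y-h$.

The residue classes modulo $p$ are the \emph{runners}. Sliding all beads down their runners gives the \emph{$p$-core} $\kappa$ of $\lambda$. If $x$ is the lowest hole of $\kappa$ on a runner, called its \emph{first hole}, then
$$
M^{(x)}=\{j:\ x+(j-1)p\in M_\lambda\}
$$
is the bead set of a partition $\lambda^{(x)}$. The family $(\lambda^{(i)})_{i\in\Z/p}$ is the \emph{$p$-quotient}. Its total size $w$ is the number of hook lengths of $\lambda$ divisible by $p$, and $|\lambda|=|\kappa|+pw$. Define the \emph{rotation} $R_p$ as the permutation of partitions that keeps the $p$-core and moves $\lambda^{(i)}$ to the runner $i+1$ for every $i$.

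Put $\tau^2=2\sigma$. In Section \ref{s2} we attach to each partition $\lambda$ of $n$ an algebraic power series $\rho_\lambda\in\Q[[\tau]]$. Its constant term is the sum of the contents of $\lambda$, which is Dubrovin's eigenvalue of the cut-and-join operator. For $n\ge n_0$ these series turn out to be the $N$ eigenvalues of $H$.

\begin{thm}\label{rot}
Let $p\ge5$ be a prime with $p^2>n$. Every polynomial relation over $\C[\tau]$ among the series $\rho_\lambda$, $|\lambda|=n$, remains true under the substitution $\rho_\lambda\mapsto\rho_{R_p\lambda}$.
\end{thm}

\begin{thm}\label{trans}
For all sufficiently large $n$, the rotations $R_p$ with $p^2>n$ generate a transitive group of permutations of the partitions of $n$.
\end{thm}

The paper is organised as follows. Section \ref{s2} relates the spectrum to critical points on the Calogero--Moser space. In Section \ref{s3} we reduce these critical points modulo $p$ and prove Theorem \ref{rot}. Theorem \ref{trans} is proved in Section \ref{s4}, and Theorem \ref{main} in Section \ref{s5}.

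\section{Calogero--Moser space and Bethe vectors}\label{s2}

\subsection{Critical points}

Let $\CM=\CM_n$ be the moduli scheme over $\Z$ of collections $(V,A,B,v,v^*)$. Here $V$ has rank $n$, $A$ and $B$ are endomorphisms, $v\in V$ and $v^*\in V^*$. We require that $v$ generate $V$ under $A$ and $B$, and that
\begin{equation}\label{cm}
BA-AB=1-vv^*.
\end{equation}
This scheme is smooth and symplectic, of relative dimension $2n$. For a word $f$ in $A$ and $B$, the Hamiltonian vector field of $\tr f$ is $\dot A=-\pal f/\pal B$, $\dot B=\pal f/\pal A$, with cyclic derivatives. In particular $F_0=\tr AB$ generates the action of $\Gm$ that scales $A$ and $B$ with opposite weights.

The following facts are standard \cite{W,N}. The fixed scheme of $\Gm$ is a disjoint union of sections over $\Z$, indexed by the partitions $\lambda$ of $n$. At the section $\lambda$, the module $V$ is graded with $\deg v=0$, $\deg A=1$ and $\deg B=-1$. The rank of $V_c$ is the number of boxes of content $c$. The tangent weights are $\pm h$, where $h$ runs over the hook lengths of $\lambda$.

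To see that this holds over $\Z$, replace $1$ by a parameter $\zeta$ in \eqref{cm}. The family is smooth over $\Z[\zeta]$, and its fibre at $\zeta=0$ is the Hilbert scheme of the plane. The fixed scheme is smooth over $\Z[\zeta]$, and scaling $A$ and $B$ together contracts it onto the monomial ideals.

Now invert $2$ and put
$$
u=A+\tfrac12B,\qquad D=A-\tfrac12B,\qquad Y=1+\tau u,
$$
so that $[u,D]=1-vv^*$. Consider the function
\begin{equation}\label{F}
F=\tau^{-2}\tr(Y-1-\log Y)-\tfrac12\tr(YD)^2=\sum_{m\ge2}\frac{(-\tau)^{m-2}}m\tr u^m-\tfrac12\tr(YD)^2 .
\end{equation}
Its differential $dF=\tr(uY^{-1}du)-\frac12d\tr(YD)^2$ is an algebraic $1$-form over $\Z[\frac12][\tau]$, defined where $\det Y$ is invertible.

At $\tau=0$ we have $F=F_0$, and in characteristic zero each fixed point $\lambda$ is a nondegenerate critical point. It therefore extends uniquely to a critical point $\gamma_\lambda\in\CM(\Q[[\tau]])$, which is algebraic over $\Q(\tau)$.\footnote{Equilibria of Calogero--Moser systems also describe the states of quantum KdV for the second Poisson bracket; see \cite{CoM}.} Define
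$$
\rho_\lambda=\tr(YD)^2\big|_{\gamma_\lambda}.
$$

At a fixed point put $t_c=\tr(AB|V_c)$. By \eqref{cm}, $t_{c+1}-t_c=\dim V_c$ for $c\ne0$. Summation by parts gives
\begin{equation}\label{content}
\rho_\lambda(0)=-\tr AB=\sum_cc\dim V_c .
\end{equation}
This is the sum of the contents. It attains its maximum only at $\lambda=(n)$.

\subsection{Bethe vectors}

\begin{prop}\label{bethe}
The series $\rho_{(n)}$ is an eigenvalue of $H(\tau^2/2)$ on $V_n$.
\end{prop}

The Bethe equations \eqref{BE} used in the proof are a degeneration of those for the quantum intermediate long wave hierarchy \cite{L,FJMM,AO}. They also occur as saddle point equations of a matrix model in \cite{KKN}. No novelty is claimed for this Bethe ansatz, but we prove it directly.

\begin{proof}
Put $X=\tau^{-1}YD$. Then $[X,Y]+Y=Yvv^*$. At the fixed point $(n)$ the vectors $e_c=A^cv$, $0\le c<n$, form a basis, and $Be_c=(c-n)e_{c-1}$. So $D$ is a Jacobi matrix and has simple spectrum. Hence at $\gamma_{(n)}$ we may take $X=\diag(z_1,\dots,z_n)$ over $\C((\tau))$, with $z_{ij}=z_i-z_j\ne0,\pm1$ for $i\ne j$. Since $Y$ is invertible, the entries of $v^*$ are nonzero, and we can make them all equal to $1$. Then
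\begin{equation}\label{cauchy}
Y_{ij}=\frac{c_i}{z_{ij}+1},\qquad [X,Y]+Y=c\,\mathbf 1^T,
\end{equation}
where $c=Yv$. The numbers $z_i$, $c_i$ can be varied freely. By Cauchy's determinant formula,
$$
\tau^2F=\sum_i(c_i-1-\log c_i)-\sum_{i<j}\log\frac{z_{ij}^2}{z_{ij}^2-1}-2\sigma^2\sum_iz_i^2 .
$$
So at $\gamma_{(n)}$ we have
\begin{equation}\label{BE}
4\sigma^2z_i=\sum_{j\ne i}g(z_{ij}),\qquad g(z)=\frac2{z(z^2-1)},\qquad \rho_{(n)}=2\sigma\sum_iz_i^2 .
\end{equation}

From now on the $c_i$ in \eqref{cauchy} are indeterminates. Put $\theta_i=c_i\,\pal/\pal c_i$, $T_k=\tr Y^k$ and $S_k=\tr XY^k$. We claim that
\begin{align}
\sum_{a+b=k}ab\,T_aT_b-\frac{k^3-k}6T_k&=2\sum_iz_i\theta_iS_k-2\sum_iz_i^2\theta_iT_k,\label{id1}\\
\sum_{i\ne j}g(z_{ij})\,\theta_iS_k\;\theta_jT_l&\equiv-l\,T_{k+l}\pmod{c_1^2,\dots,c_n^2}.\label{id2}
\end{align}

The right side of \eqref{id1} equals
$$
2\sum_{r=1}^{k-1}\left(\tr XY^rXY^{k-r}-\tr X^2Y^k\right)=\sum_{r=1}^{k-1}\tr\big([X,Y^r][X,Y^{k-r}]\big).
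$$
By \eqref{cauchy}, $[X,Y^r]=-rY^r+\sum_{i<r}Y^ic\,\mathbf 1^TY^{r-1-i}$ and $\mathbf 1^TY^jc=T_{j+1}$. So the $r$-th term is
$$
-r(k-r)T_k+\sum_{0\le i<r}\ \sum_{0\le j<k-r}T_{i+j+1}T_{k-i-j-1}.
$$
Exactly $a(k-a)$ triples $(r,i,j)$ have $i+j+1=a$. This proves \eqref{id1}.

For \eqref{id2}, deform $X$ infinitesimally in the direction $Y^l$, keeping $Y$ fixed. The commutator $[X,Y]$ does not change, and $\dot S_k=T_{k+l}$. Returning to the form \eqref{cauchy}, in which $c_i=Y_{ii}$, we find
$$
\dot z_i=(Y^l)_{ii},\qquad \dot c_i=\sum_{j\ne i}\frac{(Y^l)_{ij}Y_{ji}+Y_{ij}(Y^l)_{ji}}{z_{ij}} .
$$
The product $\dot z_i\,\pal S_k/\pal z_i$ is divisible by $c_i^2$. Modulo squares, $\dot c_i/c_i$ is a sum over the cycles on $l$ indices different from $i$, with $i$ inserted into one edge $j\to j'$. Put $x=z_{ij}$ and $x'=z_{ij'}$. The insertion multiplies the weight of the cycle by
$$
\frac{1+x'-x}{(1-x)(1+x')}\left(\frac1x+\frac1{x'}\right)=\frac1{x(1-x)}+\frac1{x'(1+x')} .
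$$
Summed over the edges, this is $-\sum g(z_{ij})$, taken over the vertices $j$ of the cycle. Hence $\dot c_i\equiv-\frac{c_i}l\sum_{j\ne i}g(z_{ij})\theta_jT_l$, and \eqref{id2} follows.

Write $\langle\,\cdot\,\rangle$ for the coefficient of $c_1\cdots c_n$, so that $\langle\theta_j\,\cdot\,\rangle=\langle\,\cdot\,\rangle$. Put
$$
\tilde q_k=(-2\sigma)^{1-k}q_k,\qquad \Phi=\sum_k\tilde q_kT_k,\qquad \psi=\langle e^\Phi\rangle\in V_n\otimes\C((\tau)).
$$
The coefficient of $q_1^n$ in $\psi$ is $1$. By \eqref{H} and \eqref{id1},
$$
H\psi=-\frac1{2\sigma}\sum_{k,l}l\,\tilde q_k\tilde q_l\langle e^\Phi T_{k+l}\rangle-2\sigma\sum_{k,i}\tilde q_kz_i\langle e^\Phi\theta_iS_k\rangle+2\sigma\sum_iz_i^2\langle e^\Phi\theta_i\Phi\rangle .
$$
The last term is $\rho_{(n)}\psi$. By \eqref{BE}, the oddness of $g$, and \eqref{id2},
$$
4\sigma^2\sum_iz_i\langle e^\Phi\theta_iS_k\rangle=\sum_{i\ne j}g(z_{ij})\big\langle\theta_j(e^\Phi\theta_iS_k)\big\rangle=-\sum_ll\,\tilde q_l\langle e^\Phi T_{k+l}\rangle .
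$$
So the first two terms cancel.
\end{proof}

\section{Reduction modulo $p$ and proof of Theorem \ref{rot}}\label{s3}

Fix a prime $p\ge5$ with $p^2>n$, and work over $\Z_p$. Modulo $p$, the critical point $\lambda$ of $F_0$ degenerates in the directions of the hooks divisible by $p$. These directions are tangent to the fixed scheme $Z\subset\CM$ of $\mu_p\subset\Gm$. It parametrizes the collections with a $\Z/p$-grading in which $v$ and $v^*$ have degree $0$, $A$ has degree $1$ and $B$ has degree $-1$. It is smooth and symplectic, of relative dimension $2w$ at $\lambda$.

We need three vector fields on $Z$:
\begin{itemize}
\item $\Xi_0$, the generator of $\Gm/\mu_p$, with Hamiltonian $\frac1pF_0$;
\item $\Xi_A$, given by $\dot A=0$, $\dot B=A^{p-1}$, with Hamiltonian $\frac1p\tr A^p$;
\item $\Xi_B$, given by $\dot A=-B^{p-1}$, $\dot B=0$, with Hamiltonian $\frac1p\tr B^p$.
\end{itemize}
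All three are defined over $\Z_p$.

\subsection{The fixed scheme modulo $p$}

Let $W=\F_p\langle A,B\rangle/(BA-AB-1)$ be the Weyl algebra, graded by $\Z/p$. Its part of degree $0$ is generated by $x=A^p$, $y=B^p$ and $r=-AB$. It is the coordinate ring $\mathcal O$ of the smooth surface
$$
\mathbb S:\quad xy=r-r^p,
$$
which is \'etale over the $(x,y)$-plane. The elements $AB$ and $B^{p-1}A^{p-1}=\prod_{j=1}^{p-1}(AB+j)$ are coprime. So $W$ is strongly graded. Taking the part of degree $0$ is therefore an equivalence from graded $W$-modules to $\mathcal O$-modules. In a finite-dimensional graded $W$-module all $p$ components have the same dimension.

In characteristic $p$ one has $\sum_iB^ifB^{p-1-i}=\ad_B^{p-1}f$, and $(p-1)!=-1$. Hence the three vector fields act on $\mathcal O$ as the derivations
\begin{equation}\label{fields}
\Xi_0=-x\pal_x+y\pal_y,\qquad \Xi_A=-\pal_y,\qquad \Xi_B=\pal_x .
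\end{equation}

\begin{lem}\label{hilb}
Let $\kappa$ be a $p$-core with $|\kappa|+pw=n$. There is a morphism $\iota:\Hilb^w(\mathbb S)\to Z_{\F_p}$ with the following properties.
\begin{enumerate}
\item Let $\lambda$ have $p$-core $\kappa$. Consider the subscheme given at each point $(0,0,i)$, $i\in\F_p$, by the monomial ideal in $x,y$ of shape $\lambda^{(i)}$, with rows along $x$. Then $\iota$ maps it to $\lambda$ and is \'etale there.
\item The trace of a word of length at most $p$ pulls back to a constant.
\item The vector fields induced by \eqref{fields} correspond to $\Xi_0$, $\Xi_A$, $\Xi_B$.
\end{enumerate}
\end{lem}

The construction follows the correspondence of Berest and Wilson \cite{BeW} between Calogero--Moser points and modules over the Weyl algebra. For related results see \cite{BFG} in characteristic $p$, and \cite{G} on cores and quotients.

\begin{proof}
Let $V_\kappa$ be the fixed point $\kappa$ of $\CM_{|\kappa|}$ over $\F_p$. We first show that $\ker v^*$ contains no nonzero submodule of $V_\kappa$. The largest such submodule is $\Z$-graded and is a $W$-module. The quotient by it is a fixed point, that is, a partition. This partition has $m$ fewer boxes than $\kappa$ of each content modulo $p$, for some $m\ge0$. So it has $p$-core $\kappa$, which forces $m=0$.

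Put $\omega(f)=v^*fv$, computed in $V_\kappa$. Let $\mathcal F$ be the quotient of the free algebra $\F_p\langle A,B\rangle$ by the left ideal generated by all elements
$$
(BA-AB-1)f+\omega(f).
$$
It is a $\Z$-graded cyclic module on which \eqref{cm} holds, with $v=1$ and $v^*=\omega$. The kernel $\mathcal I$ of the surjection $\mathcal F\to V_\kappa$ is a $W$-module. It has finite codimension in $\mathcal F$, so it is finitely generated. Let $\mathcal I_0$ be its part of degree $0$ modulo $p$.

We claim that $\mathcal I_0$ is an invertible $\mathcal O$-module. Let $L$ be the $p$-dimensional graded $W$-module attached to a geometric point of $\mathbb S$. By pushout, graded homomorphisms $\mathcal I\to L$ correspond to graded extensions of $V_\kappa$ by $L$, with a lift of $v$, on which \eqref{cm} holds. These are classified by the middle cohomology of the complex
$$
\Hom(V_\kappa,L)_0\longrightarrow\Hom(V_\kappa,L)_1\oplus\Hom(V_\kappa,L)_{-1}\oplus L_0\longrightarrow\Hom(V_\kappa,L)_0 ,
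$$
whose maps are $\phi\mapsto([A,\phi],[B,\phi],\phi v)$ and $(a,b,l)\mapsto[B,a]+[b,A]+lv^*$. The first map is injective because $v$ is cyclic. The cokernel of the second is dual to the space of homomorphisms $L\to V_\kappa$ with image in $\ker v^*$, and this space is zero. The three terms have dimensions $|\kappa|$, $2|\kappa|+1$ and $|\kappa|$. So every fibre of $\mathcal I_0$ has dimension $1$, which proves the claim.

For an ideal $J\subset\mathcal O$ of colength $w$, over any base, define $\iota(J)=\mathcal F/WJ\mathcal I_0$. This is an extension of $V_\kappa$ by a $W$-module of rank $pw$. The ideal $J$ can be recovered from $\iota(J)$, so $\iota$ is a monomorphism.

(1) A monomial subscheme gives a $\Z$-graded module, hence a fixed point. We compute its contents. The quotient $L_i$ of $\mathcal I$ at the reduced point $(0,0,i)$ occupies $p$ consecutive degrees $c_0,\dots,c_0+p-1$. The operator $B$ kills the lowest one, so $AB=c-c_0$ in degree $c$. Taking $c\equiv0$ gives $c_0\equiv i$. Since the extension of $V_\kappa$ by $L_i$ is again a partition, it arises from $\kappa$ by moving a bead from $c_0$ to $c_0+p$. A box of content $t$ in the monomial subscheme contributes a copy of $L_i$ shifted in degree by $tp$. These are the contents added to $\kappa$ by the same box of $\lambda^{(i)}$. So the fixed point is $\lambda$. Both schemes are smooth of dimension $2w$ there, so the monomorphism $\iota$ is \'etale.

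(2) In $W$ we have $[B,A^{i+1}B^j]=(i+1)A^iB^j$ and $[A^iB^{j+1},A]=(j+1)A^iB^j$. So every element of degree less than $2p-2$ is a sum of commutators. The trace of a word of length at most $p$ on $\iota(J)$ therefore equals its trace on $V_\kappa$.

(3) The morphism $\iota$ is $\Gm$-equivariant, which settles $\Xi_0$. The fields $\Xi_A$ and $\Xi_B$ come from derivations $\pal$ of the free algebra that kill $BA-AB$. They vanish at the fixed point $\kappa$, since it has no nonzero $\mu_p$-invariant tangent vector. So $\omega\circ\pal=0$, and $\pal$ acts on $\mathcal F$. It preserves $\mathcal I$, which consists of the $f$ such that $\omega(f'f)=0$ for all $f'$. Hence the construction of $\iota$ commutes with $1+s\pal$ over $\F_p[s]/(s^2)$.
\end{proof}

\subsection{The critical point on a $p$-adic disk}

Let $R=\Z_p[\pi]$ with $\pi^{p-2}=p$. Put
$$
\tau=\pi t,\qquad \varepsilon=t^{p-2},\qquad\text{so that}\quad \tau^{p-2}=p\varepsilon .
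$$

\begin{lem}\label{hensel}
The critical point $\gamma_\lambda(\pi t)$ lies in $\CM(R[[t]])$. In the formal neighbourhood of the point $(\lambda\bmod\pi,\ t=0)$, this section contains every closed subscheme of $\{dF=0\}$ that has no $\pi$-torsion. Its reduction modulo $\pi$ is the unique point of $Z(\F_p[[t]])$ that passes through $\lambda$ and is a zero of
\begin{equation}\label{Xi}
\Xi=\Xi_0-\varepsilon\left(\Xi_A+\tfrac12\Xi_B\right).
\end{equation}
\end{lem}

\begin{proof}
We first bring $F$ to Birkhoff normal form up to order $p-3$. Let $\mathcal T_m$ be the $\Z_p$-span of the traces of words of length $m$. Then $\{\mathcal T_m,\mathcal T_{m'}\}\subset\mathcal T_{m+m'-2}$, and the bracket with $F_0$ multiplies the trace of a word by its weight, up to sign. By \eqref{F}, the coefficient of $\tau^j$ in $F$ lies in $\mathcal T_{j+2}$ for $j\le p-3$. The coefficient of $\tau^{p-2}$ is $-\frac1p\tr u^p$.

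Words of length less than $p$ have weights that are zero or prime to $p$. So for $j=1,\dots,p-3$ in turn, we can remove the terms of nonzero weight at order $\tau^j$ by a transformation $\exp(\tau^j\ad G_j)$ with $G_j\in\mathcal T_{j+2}$. Modulo $\tau^{p-1}$ these exponentials have $p$-integral coefficients. Lift their composition to an automorphism $\phi$ of the formal neighbourhood of $\lambda$ over $\Z_p[[\tau]]$. Then $\phi$ is the identity modulo $\tau$. Since $dF$ is integral,
\begin{equation}\label{nf}
\phi^*dF=dG+\tau^{p-2}\left(dE-\tfrac1p\,d\tr u^p\right)+\tau^{p-1}\beta,\qquad G=F_0+\sum_{j=1}^{p-3}\tau^jN_j .
\end{equation}
Here $N_j\in\mathcal T_{j+2}$ is $\Gm$-invariant, $E\in\mathcal T_p$, and $\beta$ is an integral $1$-form.

Choose formal coordinates $(\mathbf a,\mathbf b)$ at $\lambda$, homogeneous under $\Gm$, where $\mathbf a$ are those of weight divisible by $p$. Then $Z=\{\mathbf b=0\}$. The Hessian of $F_0$ is the symplectic form multiplied by the weights. So its $\mathbf b$-block is invertible. Since $p^2>n$, no hook length is divisible by $p^2$, and the $\mathbf a$-block is $p$ times an invertible matrix.

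The invariant function $G$ has no terms linear in $\mathbf b$. So the $\mathbf b$-components of the equation $\phi^*dF=0$ have a unique solution, of the form $\mathbf b=p\,\mathbf b'(\mathbf a,t)$ with coefficients in $R$. Substitute it into the $\mathbf a$-components. Modulo $p^2$, they become the restriction of \eqref{nf} to $Z$.

By parts (1) and (2) of Lemma \ref{hilb}, the restrictions of $dF_0$, $dN_j$ and $dE$ to $Z$ are divisible by $p$. So the $\mathbf a$-components are divisible by $p$. After division, they reduce modulo $\pi$ to
\begin{equation}\label{red}
\left(\tfrac1p\,dF_0-\varepsilon\cdot\tfrac1p\,d\tr u^p\right)\Big|_Z=0 .
\end{equation}
On $Z$ a word has trace zero unless its weight is divisible by $p$. Hence $\tr u^p=\tr A^p+2^{-p}\tr B^p$ on $Z$, and \eqref{red} says that $\Xi=0$.

The Jacobian of the divided equations is invertible at the origin. So they define a unique section over $R[[t]]$, and likewise \eqref{red} has a unique solution over $\F_p[[t]]$ through $\lambda$. The section is a critical point of $F$ and equals $\lambda$ at $t=0$. So it is $\gamma_\lambda(\pi t)$. Finally, the divided equations hold on any subscheme of the critical locus without $\pi$-torsion.
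\end{proof}

\subsection{Proof of Theorem \ref{rot}}

By \eqref{fields}, the vector field \eqref{Xi} acts on $\mathbb S$ as
$$
-\left(x+\tfrac\varepsilon2\right)\pal_x+(y+\varepsilon)\,\pal_y .
$$
Its zeros are the $p$ points $(-\varepsilon/2,\,-\varepsilon,\,i+\delta)$, $i\in\F_p$, where $(t,\delta)$ lies on the curve
$$
\Gamma:\quad \delta-\delta^p=\tfrac12\,t^{2(p-2)} .
$$
This Artin--Schreier curve is irreducible, because $2(p-2)$ is prime to $p$.

Given $\lambda$, place at the $i$-th zero the monomial ideal of shape $\lambda^{(i)}$ in $x+\varepsilon/2$ and $y+\varepsilon$. This is a flat family of subschemes of $\mathbb S$ over $\Gamma$, and the vector field preserves each of them. Applying $\iota$ gives a morphism $f_\lambda:\Gamma\to Z_{\F_p}$ whose values are zeros of $\Xi$. By Lemma \ref{hilb},
$$
f_\lambda(0,0)=\lambda,\qquad f_\lambda(0,1)=R_p\lambda .
$$
By Lemma \ref{hensel}, the germ of $f_\lambda$ at $(0,0)$ is the reduction of $\gamma_\lambda(\pi t)$.

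Let $\mathcal Y\subset\CM_R^N\times\mathbb A^1_t$ be the closure of the $R[[t]]$-point $(\gamma_\lambda(\pi t))_\lambda$. It is integral and flat over $R$. Its generic fibre is a curve, since the $\gamma_\lambda$ are algebraic. Its special fibre contains the germ at $(0,0)$ of the map $((f_\lambda)_\lambda,t)$. As $\Gamma$ is irreducible, it contains the whole image of this map. In particular it contains the point $\big((R_p\lambda)_\lambda,\,0\big)$.

The completed local ring of $\mathcal Y$ at this point has dimension $2$ and no $\pi$-torsion. By Lemma \ref{hensel}, applied to each factor, it is a quotient of the ring $R[[t]]$ of the section $(\gamma_{R_p\lambda}(\pi t))_\lambda$. So it equals this ring, and the permuted section lies in $\mathcal Y$.

This proves the theorem for relations over $\Q[\tau]$. The series $\rho_\lambda$ have rational coefficients, so every relation over $\C[\tau]$ is a linear combination of such relations. \qed

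\section{Orbits of the rotations and proof of Theorem \ref{trans}}\label{s4}

We use the prime number theorem, and the three primes theorem in the following form \cite{MMS}. Every sufficiently large odd $m$ is a sum of three primes, each within $m^{0.6}$ of $m/3$.

Two elementary facts will be used without comment. First, $\lambda$ has no hook of length $h$ exactly when $M_\lambda-h\subset M_\lambda$. So the lengths that do not occur are closed under addition. Second, if $M_\lambda+s\subset M_\mu$ with $s\ge0$, then $s=0$ and $\lambda=\mu$.

\subsection{Partitions with a long first row}

\begin{lem}\label{row}
Let $u$ be the highest bead of a partition $\mu$ of $n$, and suppose that $u$ exceeds a suitable absolute constant. Suppose that all integers below $-u/1000$ are beads, and that $u$ is the only bead above $u/1000$. Then $\mu$ lies in the orbit of $(n)$.
\end{lem}

\begin{proof}
If $\mu\ne(n)$, there is a bead $b\ne u$ such that $b-1$ is a hole. By induction it suffices to reach the partition with beads $u+1$, $b-1$ in place of $u$, $b$.

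Put $M=M_\mu\setminus\{u,b\}$ and $s=u+b$. For $y\notin M$ with $y\le u/10$, let $\mu_y$ be the partition with bead set $M\cup\{y,s-y\}$. Suppose that $y\ne y'$ are two such integers, and that $s-y-y'$ equals $p$ or $2p$ for a prime $p$. Then $p>u/3$ and $n<u^2/10<p^2$. Both $\mu_y$ and $\mu_{y'}$ have the $p$-core $M\cup\{y,y'\}$. Each of their $p$-quotients has one nonempty component, a row of length $(s-y-y')/p$. So they lie in the same orbit.

We may thus apply the reflections $y\mapsto s-m-y$, where $m$ is a prime or twice a prime. One prime $m=0.95u+o(u)$ takes $b$ and $b-1$ to consecutive integers $y_1$ and $y_1+1$ close to $0.05u$. It remains to connect these two.

The composition of two reflections is the translation by $m-m'$. Choose primes $p'$ and $p''$ such that $2p'$ and $p''$ are $0.9u+o(u)$. Write the even number $1-(2p'-p'')$ as a difference of two odd numbers, both $2.7u+o(u)$. Write each of these as a sum of three primes $0.9u+o(u)$. We obtain eight reflections whose composition is the translation by $1$. All intermediate positions lie between $0.04u$ and $0.06u$, so they are admissible.
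\end{proof}

\subsection{The largest prime hook}

Suppose that Theorem \ref{trans} is false. Take a sequence $n\to\infty$ and orbits $\Omega$ that do not contain $(n)$. The symbol $o(\cdot)$ refers to this sequence, and we pass to subsequences freely. Let $P$ be the largest prime that is a hook length of some member of $\Omega$.

\begin{lem}\label{big}
$P>1.05\sqrt n$ for large $n$.
\end{lem}

\begin{proof}
For $\lambda\in\Omega$, the product of the hook lengths is $n!/\dim\lambda\ge\sqrt{n!}$. At most $n/m$ hook lengths are divisible by $m$, and none is divisible by a prime greater than $P$. Therefore
$$
\tfrac12\log n-\tfrac12+o(1)\le\sum_{p\le P}\frac{\log p}{p-1}=\log P-0.577\ldots+o(1).
$$
It remains to note that $e^{0.077}>1.05$.
\end{proof}

So the rotation $R_p$ is available for all primes $p\ge0.96P$. By the three primes theorem, every integer $h\ge5P$ is a sum of primes greater than $P$. So members of $\Omega$ have no hooks of length $5P$ or more. In particular, all integers below $-5P$ are beads and all integers above $5P$ are holes.

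\begin{lem}\label{T}
Let $p^2>n$, and let $\mu\in\Omega$ have a hook of length $p$. Let $p'>P$ be prime. Then the $p$-core of $\mu$ has no hook of length $p'-p$.
\end{lem}

\begin{proof}
Suppose that it has one. Let $x$ and $x'$ be the first holes on the runners of its bead and of its hole. Then $x-x'=p'+sp$ with $s\ge0$. The $p$-quotient has total size between $1$ and $p-1$, so its components are not all equal. Since $p'$ generates $\Z/p$, some rotation of $\mu$ has $M^{(x)}\ne M^{(x')}$. But this rotation has no hook of length $p'$, which gives $M^{(x)}+s\subset M^{(x')}$. This is a contradiction.
\end{proof}

Fix $\mu\in\Omega$ with a hook of length $P$, and let $\kappa$ be its $P$-core. By Lemma \ref{T}, $\kappa$ has no hook of length $p'-P$ for any prime $p'>P$. If $h\ge P^{0.7}$ is even, then $3P+h$ is a sum of three such primes. So $\kappa$ has no even hook length $h\ge P^{0.7}$.

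Thus $\kappa$ is nearly a staircase. Precisely, there are $k\ge0$, $L=o(P)$, and a labelling of the two parities as \emph{upper} and \emph{lower}, with the following property in $\kappa$.
\begin{itemize}
\item Upper integers below $k-L$ are beads, and those above $k+L$ are holes.
\item Lower integers below $-k-L$ are beads, and those above $-k+L$ are holes.
\end{itemize}
As $\kappa$ is a $P$-core, $2k\le P+o(P)$. We may assume that $2k/P\to\alpha\in[0,1]$. The first holes of $\kappa$ modulo $P$ include the two progressions
\begin{equation}\label{prog}
\{x\text{ lower}:\ -k+L<x<P+k-L\},\qquad\{x\text{ upper}:\ k+L<x<P-k-L\}.
\end{equation}
Every other first hole lies within $2L$ of one of their four endpoints.

\begin{lem}\label{one}
We have $\alpha<1$, and for large $n$ the $P$-quotient of $\mu$ consists of a single box.
\end{lem}

\begin{proof}
In this proof ``rotation'' means a power of $R_P$. Let $I\subset\Z/P$ be the set of runners $i$ with $\mu^{(i)}\ne\emptyset$.

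\emph{Step 1: the set $I$ is concentrated.} Fix $0<\eta<10^{-3}$. Choose primes $p<P<p'$ such that the even numbers $e=P-p$ and $e'=p'-p$ satisfy
$$
e=\eta P+o(P),\qquad e'=\tfrac32\eta P+o(P).
$$
Call a first hole, and its runner, \emph{regular} if it lies in one of the progressions \eqref{prog} at distance at least $10e'$ from the endpoints. For large $n$, fewer than $P/10$ runners are irregular. They all lie within $O(\eta P)$ of $\pm k$ modulo $P$.

For $i\in\Z/P$ put
$$
c(i)=\sum_j\Big(\mathbf 1\big[j\in M^{(i-(j-1)e)}\big]-\mathbf 1[j\le0]\Big).
$$
Then $c(i)=J(i)-J(i+e)$, where $J(i)$ is the sum over $t$ of the number of boxes of content $t$ in $\mu^{(i-te)}$. The sum of the values of $J$ lies between $1$ and $P-1$. So $J$ is not constant, and neither is $c$. Hence $c(i_0)>c(i_0-e')$ for some $i_0$.

Apply a rotation that carries $i_0$ to a regular first hole $x$. We have
$$
x+(j-1)p=\big(x-(j-1)e\big)+(j-1)P,
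$$
and $x-(j-1)e$ is a first hole for $|j-1|\le8$. Larger values of $|j-1|$ give positions outside $[-5P,5P]$. So the $p$-core of the rotated partition has a first hole at $x+c(i_0)p$. In the same way it has a first hole at $x-e'+c(i_0-e')p$. It therefore has a hook of length $e'$. Lemma \ref{T} now gives:
\begin{equation}\label{star}
\text{every rotation of $\mu$ that carries $i_0$ to a regular runner is a $p$-core.}
\end{equation}

We draw three conclusions.

(a) The partition $\kappa$ is a $p$-core. Indeed, the inclusion $M-p\subset M$ survives sliding the beads down the runners modulo $P$. So $2k\le p+o(P)$, and $\alpha<1$.

(b) For every $i$ we have $M^{(i)}-1\subset M^{(i+e)}$. To see this, apply \eqref{star} to a rotation that makes both $i$ and $i_0$ regular.

(c) Choose a lower integer $x^*=P+k-e/2+O(1)$. By (a) and \eqref{prog}, both $x^*$ and $x^*-p$ are first holes. Let $i\in I$, and rotate $i$ to $x^*$. Then $i+e$ goes to $x^*-p$. If the result were a $p$-core, we would have $M^{(i)}\subset M^{(i+e)}$, so these two sets would be equal. By (b), $\mu^{(i)}$ would then be empty. So this rotation carries $i_0$ to an irregular runner.

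By (c), every difference of two elements of $I$ lies within $O(\eta P)$ of $0$ or $\pm2k$ modulo $P$. Since $\eta$ is arbitrary, it lies within $o(P)$ of one of them.

\emph{Step 2: the set $I$ is a point.} Now fix $\eta$ so that also $20\eta<1-\alpha$, and $20\eta<\alpha$ if $\alpha>0$. Take $p,p',e,e'$ as above. By Step 1,
\begin{equation}\label{gen}
\text{no two elements of $I$ differ by $je$ with $0<|j|\le8$, or by $je\pm e'$ with $|j|\le8$.}
\end{equation}
For $i\in I$, apply (b) at $i$ and at $i-e$. Since $\mu^{(i\pm e)}$ are empty, $\mu^{(i)}$ has one column and one row. So every rotation of $\mu$ arises from $\kappa$ by moving the beads $x-P$ to $x$, for $x$ in a set of $|I|$ first holes. We call these first holes \emph{occupied}.

Let $\mathcal E$ be the set of first holes $x$ such that, in $\kappa$, either $x-p$ is a hole or $x-e$ is a bead. It contains $x^*$ and no regular first hole. So it is not invariant under any nonzero translation of $\Z/P$. If $|I|\ge2$, some rotation $\mu'$ of $\mu$ therefore has occupied first holes $y\in\mathcal E$ and $x\notin\mathcal E$.

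By \eqref{gen}, one of the pairs $(y,\,y-p)$ and $(y-e,\,y-P)$ is a hook of length $p$ in $\mu'$. Now consider the runners modulo $p$ through $x$, $x-P$, $x-e'$ and $x-P+e'$. By \eqref{gen}, on these runners $\mu'$ agrees with the $p$-core $\kappa$, except at $x$ and $x-P$. Since $x\notin\mathcal E$, the bead $x$ has no hole below it on its runner, and the hole $x-P$ has no bead above it. So the $p$-core of $\mu'$ has a bead at $x$ and a hole at $x-P$. It agrees with $\kappa$ at $x-e'$ and at $x-P+e'$.

Finally, $P-2k>2e'+2L$. So in $\kappa$ either $x-e'$ is a hole or $x-P+e'$ is a bead. In both cases the $p$-core of $\mu'$ has a hook of length $e'$. This contradicts Lemma \ref{T}.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{one}, $\Omega$ contains every partition obtained from $\kappa$ by raising one bead by $P$. Also
$$
n=|\kappa|+P=k^2/2+o(P^2)<P^2/4
$$
for large $n$.

If $\alpha=0$, raise the highest bead of $\kappa$. The result satisfies the hypothesis of Lemma \ref{row}. So $(n)\in\Omega$, a contradiction.

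If $\alpha>0$, raise a bead to a lower first hole $u=P+k+o(P)$. Fix $\theta>0$ with $4\theta<\min(\alpha,1-\alpha)$, and choose a prime
$$
p=\tfrac12P+k-\theta P+o(P).
$$
Then $p^2>n$, and the differences $p-2k$ and $2p-P$ both exceed a fixed positive multiple of $P$. The lower integer $u-2p=-k+2\theta P+o(P)$ is a hole.

Move the bead $u$ to $u-2p$. In the resulting partition all hooks have length at most $2k+o(P)<p$. So it is the $p$-core of our member of $\Omega$, whose $p$-quotient is therefore a single row of length $2$. Rotate this row, by a power of $R_p$, to the runner of the highest bead of the core. That bead rises by $2p$, so the new member of $\Omega$ has hooks of all lengths up to $2p$. One of these lengths is a prime greater than $P$. This contradiction proves Theorem \ref{trans}. \qed

\section{Proof of Theorem \ref{main}}\label{s5}

Let $n$ be large enough for Theorem \ref{trans}, with $n\ge9$. Then all primes with $p^2>n$ are at least $5$. By Theorems \ref{rot} and \ref{trans}, the permutations of partitions that preserve all relations among the $\rho_\lambda$ act transitively. By \eqref{content}, $\rho_{(n)}$ differs from every other $\rho_\lambda$. Hence the $N$ series $\rho_\lambda$ are pairwise distinct, and they are conjugate over $\C(\tau)$.

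By Proposition \ref{bethe}, one of them is an eigenvalue of the $N\times N$ matrix $H$. So the characteristic polynomial of $H$ is $\prod_\lambda(\rho-\rho_\lambda)$. It is irreducible over $\C(\tau)$, hence over $\C(\sigma)$. This proves (1) for $m=1$.

Consequently $\mathcal K=\C(\sigma)[K_1]$ is a field of degree $N$, and it is its own commutant in the endomorphisms of $V_n\otimes\C(\sigma)$. So $K_m\in\mathcal K$, and the characteristic polynomial of $K_m$ is a power of its minimal polynomial. By (K1), the leading coefficient of $K_m$ has a simple eigenvalue, with eigenvector $q_n$. So the power is $1$, and $K_m$ generates $\mathcal K$. This proves (1) and (2).

For (3) we use a triangularity argument in the manner of Lehn and Sorger \cite{LS}. By (K2), $K_m$ lowers the number of factors of a monomial in the $q_k$ by at most $m$. The part that lowers it by exactly $m$ joins $m+1$ factors into one, with positive coefficients. For a partition $\nu$ of $n$ put
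$$
K_\nu=\prod_{\nu_i\ge2}K_{\nu_i-1},\qquad q_\nu=\prod_iq_{\nu_i}.
$$
Then $K_\nu q_1^n$ is a positive multiple of $q_\nu$ plus a combination of other monomials $q_\mu$. Each such $\mu$ has more parts than $\nu$, or has the same number of parts but fewer parts greater than $1$. So the elements $K_\nu$ form a basis of $\mathcal K$ over $\C(\sigma)$.

Let $f:C\to\mathbb P^1$ be the smooth projective curve with function field $\mathcal K$, and let $g$ be its genus. By (K1), $K_\nu$ is a matrix polynomial of degree at most $n-l(\nu)$ in $\sigma$. So $K_\nu$ is regular on $C$ over finite $\sigma$, and $\sigma^{l(\nu)-n}K_\nu$ is regular over $\sigma=\infty$. We obtain an injection of vector bundles of the same rank,
$$
\bigoplus_{|\nu|=n}\mathcal O_{\mathbb P^1}\big(l(\nu)-n\big)\longrightarrow f_*\mathcal O_C .
$$
Comparing Euler characteristics gives $1-g\ge\sum_\nu\big(1-n+l(\nu)\big)$, that is, $g\le g_n$. \qed

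\begin{rem}
For $n\ge n_0$, the remaining part of the conjecture of Ruzza and Yang is equivalent to the statement that this injection is an isomorphism. In other words, the products $K_\nu$ should form an integral basis of the function field, at finite $\sigma$ and, after the above rescaling, at infinity.
\end{rem}

\end{document}
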